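\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Nonexistence of breathers in smooth periodic media]{Nonexistence of breather solutions for semilinear wave equations in smooth periodic media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35L71, 35B10; Secondary: 35A21, 34L05}
\keywords{semilinear wave equation, breathers, periodic media, nodal set, propagation of singularities}

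\begin{abstract}
We prove a nonexistence theorem for breathers of arbitrary amplitude of $V(x)u_{tt}-u_{xx}=\Gamma(x)|u|^{p-1}u$, where $p>1$ is not an odd integer. It applies to every analytic periodic $V$, to smooth local perturbations and interfaces of such media, and to every smooth $\Gamma$ with bounded derivatives which stays away from zero. Outside a set of frequencies of Hausdorff dimension zero, which depends only on the linear medium at infinity, there is no breather whose degenerate zeros form a set of length zero. No smallness or symmetry of the solution and no genericity of the coefficients is assumed. The obstruction comes from the tail of the solution. Its nodal lines cross in every period of the medium, each crossing emits a weak singularity along a characteristic, and these singularities cannot all be absorbed.
\end{abstract}

\maketitle

\section{Introduction and main results}

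We study real-valued, time-periodic and spatially localized solutions, called breathers, of
\begin{equation}\label{eq:basic}
V(x)u_{tt}-u_{xx}=\Gamma(x)|u|^{p-1}u,\qquad (x,t)\in\R^2,
\end{equation}
where $p>1$ and $V$ is periodic near $+\infty$ and near $-\infty$. Henninger, Ohrem and Reichel \cite{HOR} construct breathers for every $p>1$ under a gap condition: all odd multiples of the frequency $\omega$ must keep a fixed distance from the spectrum of $(-V^{-1}\partial_x^2)^{1/2}$. Their examples are step functions. A smooth $V$ never satisfies the condition, since its gaps shrink at high frequency.

This raises the question whether breathers are really absent from smooth periodic media. Such a medium does have gaps, and for $\omega$ in a gap there are plenty of solutions that decay at one end of the line. Decay at both ends imposes infinitely many conditions on finitely many parameters, so one expects the answer to be yes. But this count says nothing about a given equation, as the sine-Gordon breather shows. For given coefficients one has to
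\begin{itemize}
\item[(a)] find a part of the radiation that can be computed although the solution is large and unknown,
\item[(b)] show that the unknown part of the solution cannot cancel it.
\end{itemize}
We do this when $p$ is not an odd integer, under one qualitative hypothesis on the nodal set. The assumptions on the coefficients are as follows.
\begin{itemize}
\item[(A1)] $V,\Gamma\in C^\infty(\R)$ are bounded together with all their derivatives, $\inf V>0$, and $\liminf_{x\to+\infty}|\Gamma(x)|>0$.
\item[(A2)] $V$ coincides with a periodic function $V^\pm_{\rm per}$ near $\pm\infty$.
\item[(A3)] $V^+_{\rm per}$ is real analytic.
\end{itemize}
We write $T=2\pi/\omega$, $\T=\R/T\Z$ and $U(x)=\max_t|u(x,t)|$.

\begin{definition}\label{def:breather}
A breather with frequency $\omega$ is a continuous distributional solution $u\colon\R\times\T\to\R$ of \eqref{eq:basic} such that $u\not\equiv0$, $U(x)\to0$ as $|x|\to\infty$, and
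\[
\int_\R(1+|x|)\,U(x)^{p-1}\,dx<\infty .
\]
If $u$ is $\frac T2$-antiperiodic, the factor $1+|x|$ may be omitted.
\end{definition}

This includes all exponentially localized time-periodic solutions. For $p>3$ it includes all antiperiodic solutions in $H^2(\R\times\T)$, which is the class used in \cite{HOR}. At the frequencies considered below every breather is of class $C^2$, by Lemma~\ref{lem:tail}. We denote its set of \emph{degenerate zeros} by
\[
\Sigma(u)=\{(x,t): u=u_x=u_t=0\}.
\]
By length we mean one-dimensional Hausdorff measure.

\begin{theorem}\label{thm:main}
Assume {\rm(A1)--(A3)}. There is a set $\mathcal E\subset(0,\infty)$ of Hausdorff dimension zero, depending only on $V^+_{\rm per}$ and $V^-_{\rm per}$, with the following property. If $\omega\notin\mathcal E$ and $p>1$ is not an odd integer, then \eqref{eq:basic} has no breather $u$ with frequency $\omega$ for which $\Sigma(u)$ has length zero.
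\end{theorem}

The theorem applies, for instance, to $(2+\cos x)u_{tt}-u_{xx}=\pm|u|u$. Since $\mathcal E$ does not depend on $\Gamma$, on $p$, or on the values of $V$ in a bounded interval, no tuning of these data can produce such a breather at a frequency outside $\mathcal E$. The set $\mathcal E$ is described explicitly in Definition~\ref{def:nonres}. Assumption (A3) is used only to estimate its size.

\begin{remark}\label{rem:nodal}
The hypothesis on $\Sigma(u)$ holds if the degenerate zeros are countable, and in particular if the Hessian of $u$ is invertible at each of them. This is the case whenever $u$ is locally, after normalization, $C^2$-close to a linear standing wave $\phi(x)\sin(\omega t-\vartheta)$. That is the form predicted by envelope approximations near a band edge or near a defect mode. The hypothesis puts no bound on the amplitude, the number of humps or the size of the higher harmonics.

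We have not been able to remove it. Without it, the theorem says that a breather with $\omega\notin\mathcal E$ would have to vanish together with its gradient on a set of positive length. Odd integers $p$, and frequencies in $\mathcal E$, are also beyond our method.
\end{remark}

Let us explain the mechanism. Far out, a breather is close to a standing wave $\phi(x)\sin(k\omega t)$, where $\phi$ is a decaying Floquet solution. Since $\phi$ has zeros, the nodal set is close to a rectangular grid. At a crossing of this grid $u$ looks like $\eta^2-\xi^2$ in characteristic coordinates. The integral of $|u|^{p-1}u$ with respect to $\eta$ then contains a term $c_p|\xi|^{2p+1}$, with an additional logarithm if $2p+1$ is even, and $c_p=0$ only for odd $p$. So each crossing emits a singularity. Its amplitude is exponentially small in the distance from the origin, but a smoother term of any size cannot cancel it. For $\omega\notin\mathcal E$ the characteristics through the crossings are dense. Hence one of them meets the rest of the nodal set transversally, and we show that its singularity would escape to infinity.

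We turn to earlier work. Breathers in periodic media were first constructed by Blank, Chirilus-Bruckner, Lescarret and Schneider \cite{BCLS}. Variational constructions followed in \cite{HR,MRS,HOR,Ohrem}. These results use coefficients of low regularity, or graphs, designed so that all relevant harmonics lie in gaps. For more general periodic media one has pulses with small nondecaying tails \cite{LBCCS}.

Nonexistence theorems are of two main types. Those valid at all amplitudes rest on the absence of decaying harmonics or on a sign condition, as in Coron \cite{Coron} and Vuillermot \cite{Vui}. The others are perturbative. They concern perturbations of the sine-Gordon equation \cite{BMW,Denzler}, small solutions under a Fermi golden rule \cite{Sigal,SW}, or small odd solutions \cite{KMM}. Following the asymptotic analysis of Segur and Kruskal \cite{SK}, Gomide, Guardia, Seara and Zeng \cite{GGSZ} excluded small single-bump breathers of Klein--Gordon equations with generic analytic odd nonlinearities; see also \cite{KM}. We know of no previous result that excludes large breathers of a given periodic equation at frequencies inside a finite gap.

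Two ideas from elsewhere are related to our proof. The creation and propagation of singularities in one-dimensional semilinear hyperbolic equations with smooth nonlinearities was analyzed by Rauch and Reed \cite{RR}. The principle that a geometric singularity of a source forces radiation is familiar from corner scattering \cite{BPS}. We do not use results from these papers. Apart from elementary tools we need only Floquet theory \cite{Eastham} and the Fourier transforms of homogeneous distributions \cite{Hor}.

In Section~\ref{sec:proof} we determine the tails, select a characteristic, and reduce Theorem~\ref{thm:main} to Proposition~\ref{prop:emission}. That proposition is proved in Section~\ref{sec:emission}. Appendix~\ref{app:model} treats the model singularity, and Appendix~\ref{app:freq} estimates the set $\mathcal E$.

\section{Proof of the main result}\label{sec:proof}

We first apply the Liouville transformation $y=\int_0^x\sqrt V$, $w=V^{1/4}u$, and rename $(y,w)$ as $(x,u)$. With $f(s)=|s|^{p-1}s$, equation \eqref{eq:basic} becomes
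\begin{equation}\label{eq:normal}
u_{tt}-u_{xx}=F,\qquad F:=-Q(x)u+g(x)f(u),
\end{equation}
where $Q=V^{-1/4}\partial_y^2V^{1/4}$ and $g=\Gamma V^{-(p+3)/4}$. Both coefficients are bounded with all derivatives, and $\liminf_{x\to+\infty}|g|>0$. Near $\pm\infty$, $Q$ equals a function $Q^\pm$ of some period $\ell^\pm$. Definition~\ref{def:breather} and the hypothesis on $\Sigma(u)$ are unaffected.

Let $\Delta^\pm(\lambda)$ be the trace of the monodromy matrix of
\begin{equation}\label{eq:hill}
-\phi''+Q^\pm\phi=\lambda^2\phi .
\end{equation}
A number $\lambda>0$ lies in a gap if $|\Delta^\pm(\lambda)|>2$. Then there is a real Floquet solution, unique up to a factor, which decays at $\pm\infty$ with some exponential rate $\mu^\pm(\lambda)>0$. Its zeros are simple and form an $\ell^\pm$-periodic set $Z^\pm(\lambda)$. This set is nonempty, because in the original variables a positive solution would be strictly concave on $\R$. For $\lambda=0$ there is a positive periodic solution and a linearly growing one.

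\begin{definition}\label{def:nonres}
A frequency $\omega$ is nonresonant if there are $c,C,\tau>0$ such that the following hold.
\begin{itemize}
\item[(N1)] For each sign, the set $\mathcal K^\pm$ of those $k\in\N$ for which $k\omega$ lies in a gap is finite, and the rates $\mu^\pm(k\omega)$, $k\in\mathcal K^\pm$, are distinct. For all other $k\in\N$, the solutions of \eqref{eq:hill} with $\lambda=k\omega$ satisfy
\[
k|\phi(x)|+|\phi'(x)|\le C\big(k|\phi(y)|+|\phi'(y)|\big),\qquad x,y\in\R .
\]
\item[(N2)] If $k\in\mathcal K^+$ and $z\ne z'$ belong to $Z^+(k\omega)$, then
\[
\dist\big(k\omega(z-z'),\pi\Z\big)\ge c|z-z'|^{-\tau}.
\]
\item[(N3)] If $n,n'\in\Z$ and $|n\ell^++n'\ell^-|\ge1$, then
\[
\dist\big(\omega(n\ell^++n'\ell^-),\pi\Z\big)\ge c(|n|+|n'|)^{-\tau}.
\]
\end{itemize}
The set of all other frequencies is denoted by $\mathcal E$.
\end{definition}

\begin{proposition}\label{prop:freq}
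Under {\rm(A1)--(A3)}, the set $\mathcal E$ has Hausdorff dimension zero.
\end{proposition}

The proof is given in Appendix~\ref{app:freq}. From now on $\omega$ is nonresonant and $u$ is a breather with frequency $\omega$. Constants may depend on $u$. We use the characteristic coordinates
\[
x=\eta-\xi,\qquad t=\eta+\xi,\qquad\text{so that}\qquad u_{\xi\eta}=F .
\]
We also fix $\gamma\in(0,\frac12)$ with $\gamma<p-1$ and $p+\gamma<\lfloor p\rfloor+1$.

\subsection{The tails}

\begin{lemma}\label{lem:tail}
For each sign there are $k^\pm\in\mathcal K^\pm$, $t^\pm\in\R$ and a nonzero real Floquet solution $\phi^\pm$ for $\lambda=k^\pm\omega$, decaying at $\pm\infty$, with the following property. Put
\[
\Phi^\pm=\phi^\pm(x)\sin\big(k^\pm\omega(t-t^\pm)\big),\qquad
\rho(x)=e^{-\mu^\pm(k^\pm\omega)|x|}\quad\text{for }\pm x\ge0 .
\]
Then for some $\eps>0$, every $s<p+1$, and $\pm x\ge0$,
\begin{align}
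\|u\|_{C^s([x-1,x+1]\times\T)}&\le C_s\rho(x),\label{eq:reg}\\
\|u-\Phi^\pm\|_{C^2([x-1,x+1]\times\T)}&\le C\rho(x)e^{-\eps|x|}.\label{eq:asym}
\end{align}
Moreover,
\begin{equation}\label{eq:rays}
u_\xi=\int_{-\infty}^\eta F\,d\eta'=-\int_\eta^\infty F\,d\eta',\qquad
u_\eta=\int_{-\infty}^\xi F\,d\xi'=-\int_\xi^\infty F\,d\xi' .
\end{equation}
\end{lemma}

\begin{proof}
The two ends are treated alike, so we describe $x\to+\infty$.

\textit{Part 1: exponential decay.} Let $u_k$ and $f_k$ be the temporal Fourier coefficients of $u$ and $gf(u)$. For large $x$ they satisfy
\[
-u_k''+(Q^+-k^2\omega^2)u_k=f_k .
\]
If $|k|\notin\mathcal K^+$, no nonzero homogeneous solution tends to zero. Variation of constants therefore gives
\begin{equation}\label{eq:volterra}
|u_k(x)|\le\frac C{|k|}\int_x^\infty|f_k|\,dy\quad(k\neq0),\qquad
|u_0(x)|\le C\int_x^\infty(y-x)|f_0|\,dy .
\end{equation}
In the antiperiodic case $u_0=f_0=0$. If $|k|\in\mathcal K^+$, let $\phi_k$ be the decaying Floquet solution and $\mu_k$ its rate. For $x\ge x_0$, with $x_0$ large,
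\begin{equation}\label{eq:green}
u_k(x)=c_k\phi_k(x)+\int_{x_0}^\infty G_k(x,y)f_k(y)\,dy,\qquad |G_k(x,y)|\le Ce^{-\mu_k|x-y|},
\end{equation}
where $G_k$ is the Green function of the periodic operator.

Choose $\mu_0>0$ below all these rates. Summing over $k$ by the Cauchy--Schwarz inequality, we obtain
\[
U(x)\le C(x_0)e^{-\mu_0x}+\int_{x_0}^\infty e^{-\mu_0(x-y)_+}b(y)U(y)\,dy .
\]
Here $b$ is a fixed multiple of the integrand in Definition~\ref{def:breather}. Take $x_0$ with $\int_{x_0}^\infty b\le\frac12$. Then the integral operator has norm at most $\frac12$ on both $L^\infty$ and $e^{-\mu_0x}L^\infty$. Iteration gives $U=O(e^{-\mu_0x})$.

\textit{Part 2: the decay rate is finite.} The distribution $u_\xi+\int_\eta^\infty F\,d\eta'$ is independent of $\eta$, and its translates tend to zero as $\eta\to\infty$. Hence it vanishes. The other identities in \eqref{eq:rays} follow in the same way. They imply $u\in C^1$ and $|u_x|\le C\int_x^\infty U$, so that
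\[
U(x)\le C\int_x^\infty(y-x)U(y)\,dy\qquad\text{for all }x\in\R .
\]
If $m=\sup_\R e^{\nu x}U(x)$ is finite for some $\nu>0$, this gives $m\le C\nu^{-2}m$. Since $u\not\equiv0$, the supremum $\mu$ of such $\nu$ is finite.

\textit{Part 3: the leading term.} Choose $\nu\in(\mu,p\mu)$ different from all $\mu_k$. Then $f(u)=O(e^{-\nu x})$, and \eqref{eq:volterra}, \eqref{eq:green} give
\[
u=\sum_{|k|\in\mathcal K^+,\ \mu_k<\nu}c_k'\phi_k(x)e^{ik\omega t}+O(e^{-\nu x}).
\]
The sum is not zero, because $\nu>\mu$. By (N1), its slowest terms form a single conjugate pair. This defines $\Phi^+$ and proves \eqref{eq:reg} and \eqref{eq:asym} in the supremum norm.

\textit{Part 4: derivatives.} If \eqref{eq:reg} holds for some $s<p$, then it holds with $F$ in place of $u$, by the homogeneity of $f$. In \eqref{eq:rays} we integrate towards the nearer end of the line and obtain \eqref{eq:reg} for $s+1$. This proves \eqref{eq:reg} for all $s<p+1$. Interpolation between $C^0$ and $C^{2+\gamma}$ gives \eqref{eq:asym}.
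\end{proof}

After a time translation we may assume $t^+=0$. Write $Z^\pm=Z^\pm(k^\pm\omega)$. The points of
\[
Z^\pm\times\Big(t^\pm+\frac{\pi}{k^\pm\omega}\Z\Big)\qquad\text{with }\pm x>0
\]
will be called \emph{crossings}. Let $d$ denote the distance to the set of crossings, and let $\partial$ be either $\partial_\xi$ or $\partial_\eta$. For $\pm x>0$, the crossings are the only common zeros of $\Phi^\pm$ and $\partial\Phi^\pm$. In coordinates centered at a crossing, the quadratic Taylor polynomial of $\Phi^\pm$ is a nonzero multiple of $\eta^2-\xi^2$. Since $\Phi^\pm/\rho$ is periodic, \eqref{eq:asym} yields $R>0$ such that, for $|x|\ge R$,
\begin{align}
|u|+|\partial u|&\ge\rho\,\big(c\,d^2-Ce^{-\eps|x|}\big),\label{eq:trans}\\
|u|+|\partial u|+|\partial^2u|&\ge c\rho .\label{eq:second}
\end{align}

We will need slightly more regularity than \eqref{eq:reg}. For a point $P$ put
\[
D(P)=\int\rho\,|u/\rho|^{-\gamma}\,d\xi' ,
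\]
where the integral is taken over the half-line $\eta=\text{const}$ which starts at $P$ and on which $|x|$ increases.

\begin{lemma}\label{lem:gain}
If $D\le K\rho$ on a segment $\xi=\text{const}$ of length at most $1$, then the $C^{p+1+\gamma}$-norm of $u(\xi,\cdot)$ on this segment is at most $C(1+K)\rho$. Moreover, $D\le C\rho$ for $|x|\ge R$.
\end{lemma}

\begin{proof}
Let $n=\lfloor p\rfloor$. By considering the cases $|a-a'|\le|a|/2$ and $|a-a'|>|a|/2$ one finds
\[
|f^{(n)}(a)-f^{(n)}(a')|\le C|a-a'|^{p+\gamma-n}|a|^{-\gamma},\qquad a,a'\ne0 .
\]
Differentiate the formula \eqref{eq:rays} for $u_\eta$ a further $n$ times in $\eta$. The inequality above bounds the H\"older quotient of order $p+\gamma-n$ of $\int gf^{(n)}(u)u_\eta^n\,d\xi'$ by $CD$. All other terms contain only locally Lipschitz derivatives of $f$ and derivatives of $u$ of order at most $n$. They are controlled by \eqref{eq:reg}. This proves the first claim.

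By \eqref{eq:reg} and \eqref{eq:second}, a unit characteristic segment in $\{|x|\ge R\}$ splits into boundedly many intervals, on each of which one of $|u|,|\partial u|,|\partial^2u|$ is at least $c\rho$. Hence the subset where $|u|<s\rho$ has measure at most $C\sqrt s$. Since $\gamma<\frac12$, the second claim follows.
\end{proof}

\subsection{Choice of a characteristic}

We look for a characteristic that has one double zero of $u$ and, over a much longer distance, only simple zeros otherwise.

\begin{definition}\label{def:adm}
Let $A,J\ge2$. A line $L=\{\xi=\text{const}\}$ is $(A,J)$-admissible if it has the following properties.
\begin{itemize}
\item[(L1)] It contains a point $P_0$ with $J/2\le x\le3J$ at which $u=u_\eta=0$. Within distance $1/A$ of $P_0$ we have $u_{\eta\eta}\ge\rho/A$ and $u_{\xi\xi}\le-\rho/A$.
\item[(L2)] At all points of $L$ with $|x|\le J^2$ and distance at least $1/A$ from $P_0$, we have $|u|+|u_\eta|\ge J^{-A}\rho$.
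\item[(L3)] If $P\in L$ is a zero of $u$ with $u_\xi(P)\ne0$, then within distance $1/A$ of $P$ the functions $u(\xi,\cdot)$ have $C^{p+1+\gamma}$-norm at most $A\rho(P)$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:line}
Suppose that $\Sigma(u)$ has length zero. Then there is $A$ such that, for arbitrarily large $J$, one of the four breathers $\pm u(x,t)$, $\pm u(x,-t)$ has an $(A,J)$-admissible line.
\end{lemma}

\begin{proof}
For $z\in\R$ and $\sigma=\pm1$ let $L_z^\sigma$ be the characteristic $t=\sigma(x-z)$. On $\R\times\T$ it depends only on $z$ modulo $T$.

\textit{Part 1: simple zeros.} On almost every characteristic the restriction of $u$ has only simple zeros. Indeed, the characteristics meeting $\Sigma(u)$ form a null set by assumption. Away from $\Sigma(u)$ the nodal set is a countable union of $C^1$-arcs, and we apply Sard's theorem to the functions $\xi$ and $\eta$ on these arcs. This is the only use of the hypothesis on $\Sigma(u)$.

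\textit{Part 2: condition (L3).} We claim that (L3) holds on $L_z^+$, with a fixed constant, for all $z$ in some open interval $I$. At zeros with $|x|\ge R+1$ it follows from Lemma~\ref{lem:gain}.

Start with a small interval around a value of $z$ given by Part 1. The zeros on $L_z^+$ with $|x|\le R+1$ then lie on finitely many $C^1$-arcs $z\mapsto P_j(z)$. After passing to a subinterval, $u_\xi$ vanishes either identically or nowhere on each arc. In the first case there is nothing to prove. In the second case the $\eta$-coordinate of $P_j(z)$ is strictly monotone. By Part 1 there is then a $z$ for which the line $\eta=\text{const}$ through $P_j(z)$ carries only simple zeros. So $D$ is bounded near this point, and Lemma~\ref{lem:gain} applies there. Shrinking the interval once for each arc proves the claim.

In the same way we shrink $I$ so that (L3), with $\xi$ and $\eta$ exchanged, holds on $L_z^-$.

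\textit{Part 3: two reference lines.} The set of $z\in I$ for which $L_z^\sigma$ passes within distance $n^{-2}$ of a crossing with $n\le|x|\le n+1$ has measure $O(n^{-2})$. By the Borel--Cantelli lemma, \eqref{eq:trans} and Part 1, there is $z_*\in I$ such that
\begin{equation}\label{eq:ref}
|u|+|\partial u|\ge c(1+|x|)^{-4}\rho\qquad\text{on }L^+_{z_*}\text{ and }L^-_{z_*},
\end{equation}
where $\partial$ is the derivative along the line.

\textit{Part 4: avoiding the other crossings.} Fix $z_0\in Z^+$ and a large number $N$. Consider triples $(\sigma,z,z')$ with $z\in z_0+\ell^+\Z$, $z'\in Z^-$ and $|z|,|z'|\le N$. Call such a triple bad if
\[
\dist\Big(\sigma(z'-z)-t^-,\frac\pi{k^-\omega}\Z\Big)<N^{-\tau-1}.
\]
Its type is the pair $(\sigma,\ z'\bmod\ell^-)$. Let $m$ be the number of types.

For two bad triples of the same type, the values of $z-z'$ differ by a number $r=n\ell^++n'\ell^-$ with $|n|+|n'|\le CN$ and $\dist(k^-\omega r,\pi\Z)\le CN^{-\tau-1}$. For large $N$, (N3) forces $|r|<1$. So the values $z-z'$ of bad triples lie in $m$ intervals of length $2$.

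Among the numbers $J=N^{3^{-i}}$, $1\le i\le m+1$, there is therefore one for which $[J,3J^2]$ contains no such value. Fix this $J$. For every $z\in(z_0+\ell^+\Z)\cap[J,2J]$, both lines $L_z^\pm$ have distance at least $J^{-A'}$ from all crossings with $-2J^2\le x<0$, where $A'$ is independent of $N$. By (N2), after increasing $A'$, the same holds for all crossings with $0<x\le2J^2$ except $(z,0)$.

By (N3) the number $\ell^+/T$ is Diophantine. Dirichlet's theorem then shows that any $n$ consecutive multiples of it are $Cn^{-1/\tau}$-dense modulo $1$. So we can choose $z$ as above with
\[
\dist(z-z_*,T\Z)\le J^{-\delta},
\]
where $\delta\in(0,1)$ is independent of $N$.

\textit{Part 5: the double zero.} By \eqref{eq:asym}, $u$ has a critical point $P$ within distance $Ce^{-\eps J}$ of $(z,0)$, and $|u(P)|\le C\rho e^{-\eps J}$. After possibly replacing $u$ by $-u$, we have $u_{\eta\eta}\ge c\rho$ and $u_{\xi\xi}\le-c\rho$ on a disc of fixed radius about $P$. The substitution $u\mapsto-u(x,-t)$ preserves these inequalities and exchanges the two families of characteristics. So we may also assume $u(P)\ge0$.

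Along the curve $u_\eta=0$ through $P$, parametrized by $\xi$, the function $u$ has a maximum at $P$. Its second derivative is $u_{\xi\xi}-u_{\xi\eta}^2/u_{\eta\eta}\le-c\rho$. Hence it vanishes at a point $P_0$ within distance $Ce^{-\eps J/2}$ of $P$. Let $L$ be the line $\xi=\text{const}$ through $P_0$.

Conditions (L1) and (L3) hold by construction. Condition (L2) follows from \eqref{eq:ref} and \eqref{eq:reg} where $|x|\le J^{\delta/5}$, and from Part 4 and \eqref{eq:trans} where $J^{\delta/5}\le|x|\le J^2$. All constants are independent of $N$, and $J\to\infty$ as $N\to\infty$.
\end{proof}

The next result says that the singularity created at $P_0$ cannot be absorbed at simple zeros.

\begin{proposition}\label{prop:emission}
Let $p>1$ not be an odd integer, let $u$ be a breather with nonresonant frequency, and let $A\ge2$. If $J$ is sufficiently large, then $u$ has no $(A,J)$-admissible line.
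\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The set $\mathcal E$ depends only on $V^\pm_{\rm per}$, and it has dimension zero by Proposition~\ref{prop:freq}. Suppose that $u$ is a breather with $\omega\notin\mathcal E$ and that $\Sigma(u)$ has length zero. Then Lemma~\ref{lem:line} contradicts Proposition~\ref{prop:emission}, applied to the four breathers named in the lemma.
\end{proof}

\section{Emission of singularities}\label{sec:emission}

In this section we prove Proposition~\ref{prop:emission}. On a thin strip around an admissible line we compare $u$ with solutions of a regularized equation. We do so twice, starting from the two ends. Both comparison functions are smooth in $\xi$, but only one of the two comparisons passes the double zero.

\subsection{Regularization}

Let $L$ be $(A,J)$-admissible, with $J$ large. After a time translation, $L=\{\xi=0\}$, so that $x=\eta$ on $L$. Put
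\[
h=\exp(-J^{3/2}).
\]
We work in the strip $|\xi|\le h$ and write $\rho=\rho(\eta)$. In this section $a\lesssim b$ and $a=O(b)$ mean $|a|\le e^{CJ}b$, with $C$ independent of $J$ and $L$. Note that $e^{CJ}=h^{-o(1)}$. We have $\rho(P_0)\gtrsim1$, whereas for $|\eta|\ge J^2-2$ the weight $\rho$ is smaller than any fixed power of $h$.

Write $P_0=(0,\eta_0)$, let $\eta_1,\dots,\eta_n$ be the other zeros of $u(0,\cdot)$ in $[-J^2,J^2]$, and put $\rho_i=\rho(\eta_i)$. By (L1), (L2) and \eqref{eq:reg}, the zeros have mutual distances $\gtrsim1$, their number is $\lesssim1$, and
\begin{equation}\label{eq:lower}
|u(0,\eta)|\gtrsim\rho\,\min\Big\{1,\ |\eta-\eta_0|^2,\ \min_{i\ge1}|\eta-\eta_i|\Big\},\qquad|\eta|\le J^2-1 .
\end{equation}
Define the disjoint windows
\[
I_0=\{|\eta-\eta_0|\le h^{3/8}\},\qquad I_i=\{|\eta-\eta_i|\le h^{3/4}\}\quad(i\ge1).
\]
Choose points $\eta_-,\eta_c,\eta_+$ outside the windows with $|\eta_c|\le1$ and $J^2-2\le\pm\eta_\pm\le J^2-1$. Put
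\[
\theta_i=h\Big(\frac{|u_\xi(0,\eta_i)|}{\rho_i}+h\Big),\qquad
H(\eta)=\begin{cases}\theta_i\rho_i,&\eta\in I_i,\\ h\rho(\eta),&\text{otherwise.}\end{cases}
\]
Thus $h^2\le\theta_i\le Ch$. We have $|u_{\xi\eta}|\le C|u|$ and $\int_{I_i}|u(0,\eta)|\,d\eta\le Ch\rho_i$ for all $i\ge0$. Hence $u_\xi$ varies by at most $Ch\rho_i$ on $[-h,h]\times I_i$. Throughout the strip, therefore,
\begin{equation}\label{eq:H}
ch^2\rho\le H\le Ch\rho,\qquad h|u_\xi|\le CH .
\end{equation}
In particular $|u(\xi,\eta)-u(0,\eta)|\le CH$. By \eqref{eq:lower}, the inequality $|u|\le H$ can hold for $\eta\in[\eta_-,\eta_+]$ only if $\eta$ belongs to one of certain intervals $Y_i\subset I_i$, centered at $\eta_i$, with
\begin{equation}\label{eq:Y}
|Y_0|\lesssim\theta_0^{1/2},\qquad|Y_i|\lesssim\theta_i\quad(i\ge1).
\end{equation}

Fix $\tilde f\in C^\infty(\R)$ which equals $f$ outside $[-1,1]$ and satisfies
\begin{equation}\label{eq:moments}
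\int_\R(f-\tilde f)(s)\,s^j\,ds=0\qquad\text{for all integers }0\le j\le p+1 .
\end{equation}
It is obtained by smoothing $f$ near $0$ and adding finitely many bump functions. Put $f_H(s)=H^p\tilde f(s/H)$. For bounded $s$ and $H$ we have
\begin{equation}\label{eq:fH}
|f_H^{(j)}(s)|\le C_jH^{1-j}\quad(j\ge1),\qquad|f_H'(s)|\le C(|s|+H)^{p-1}.
\end{equation}
On the right half $[-h,h]\times[\eta_c,\eta_+]$ of the strip, define $u^+$ by
\[
u^+(\xi,\eta)=u(0,\eta)+\xi u_\xi(0,\eta_+)-\int_0^\xi\!\int_\eta^{\eta_+}\big(-Qu^++gf_H(u^+)\big)\,d\eta'd\xi' .
\]
Since $\int_\eta^{\eta_+}\rho\le C\rho(\eta)$, this equation is solved by contraction in a ball of the norm $\sup|\cdot|/\rho$. On the left half we define $u^-$ in the same way, starting from $\eta_-$.

\begin{lemma}\label{lem:smooth}
We have $|u-u^\pm|\le Ch^2\rho$, and $|\partial_\xi^mu^\pm|\le C_mh^{2-m}\rho$ for every $m\ge2$.
\end{lemma}

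\begin{proof}
We treat $u^+$. The difference $e=u-u^+$ vanishes for $\xi=0$. For $\eta=\eta_+$ it satisfies $|e|+h|e_\xi|\le Ch^2\rho$. It solves
\begin{equation}\label{eq:error}
e_{\xi\eta}+Qe=S+We,\qquad S=g\,(f-f_H)(u),\qquad|W|\le C(|u|+|e|+H)^{p-1}.
\end{equation}
Since $|S|\le CH^p\le Ch\rho$, integration gives $|e|+h|e_\xi|\le Ch^2\rho$ everywhere. With \eqref{eq:H} we get $|u^+_\xi|\le CH/h$.

Suppose that $m\ge1$ and $|\partial_\xi^ju^+|\le CHh^{-j}$ for $1\le j\le m$. The function $H$ does not depend on $\xi$. So the chain rule and \eqref{eq:fH} give
\[
|\partial_\eta\partial_\xi^{m+1}u^+|=\big|\partial_\xi^m\big(-Qu^++gf_H(u^+)\big)\big|\le C(\rho+Hh^{-m})\le Ch^{1-m}\rho .
\]
At $\eta_+$ the function $u^+$ is affine in $\xi$. Integration therefore yields $|\partial_\xi^{m+1}u^+|\le Ch^{1-m}\rho\le CHh^{-m-1}$, which closes the induction.
\end{proof}

\subsection{The regularization error}

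At $P_0$ we have $u=u_\eta=0$, and also $u_{\xi\eta}=F=0$. Hence
\begin{equation}\label{eq:taylor}
\frac u{\rho_0}=a_1\xi+a_2\xi^2+b(\eta-\eta_0)^2+O\big((|\xi|+|\eta-\eta_0|)^{2+\gamma}\big),
\end{equation}
where $-a_2$ and $b$ lie between positive constants, by (L1). Also $\theta_0=h(|a_1|+h)$. Put
\[
\alpha=\frac{a_1h}{\theta_0},\qquad\beta=\frac{a_2h^2}{\theta_0},\qquad
\kappa=\frac{g(\eta_0)\rho_0^p}{\sqrt b},\qquad E=h\,\theta_0^{p+1/2}.
\]
Then $\beta<0$, $c\le|\alpha|+|\beta|\le C$, $|\kappa|\gtrsim1$ and $E\ge h^{2p+2}$. Finally let
\begin{equation}\label{eq:Theta}
\Psi(y)=\int_\R(f-\tilde f)(y+s^2)\,ds,\qquad
\Theta_{\alpha,\beta}(y)=\int_0^y\Psi(\alpha s+\beta s^2)\,ds .
\end{equation}

\begin{lemma}\label{lem:error}
For $\eta=\eta_c$ and $|\xi|\le h$,
\[
u-u^+=-\kappa E\,\Theta_{\alpha,\beta}(\xi/h)+O(h^{\gamma/2}E),\qquad
u-u^-=O(h^{\gamma/2}E).
\]
\end{lemma}

\begin{proof}
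We work on the right half. Let $\mathcal G$ be the solution operator of $\partial_\xi\partial_\eta+Q$ with zero data on $\xi=0$ and on $\eta=\eta_+$. Thus
\[
\mathcal GS(\xi,\eta)=-\int_0^\xi\!\int_\eta^{\eta_+}\mathcal R(\xi,\eta;\xi',\eta')S(\xi',\eta')\,d\eta'd\xi',
\]
where the Riemann function solves
\[
\mathcal R(\xi,\eta;\xi',\eta')=1+\int_{\xi'}^\xi\!\int_\eta^{\eta'}Q(s-r)\,\mathcal R(\xi,\eta;r,s)\,ds\,dr .
\]
This equation shows that $\mathcal R=1+O(h)$ and that each $\eta'$-derivative of $\mathcal R$ is bounded. The data of $e=u-u^+$ at $\eta_+$ are smaller than any power of $h$. So \eqref{eq:error} gives
\begin{equation}\label{eq:duhamel}
e=\mathcal GS+\mathcal G(We)+O(hE).
\end{equation}
Write $S=\sum_iS_i$, where $S_i$ is supported in $\{\eta\in Y_i\}$. Then $\mathcal GS_i$ vanishes to the right of $Y_i$.

\textit{Part 1: simple zeros.} Let $i\ge1$. We claim that
\begin{equation}\label{eq:simple}
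|\mathcal GS_i|\lesssim h^{p+2}\quad\text{for }\eta\in Y_i,\qquad
|\mathcal GS_i|\lesssim h^{2p+2+\gamma}\quad\text{for }\eta\notin Y_i .
\end{equation}
By \eqref{eq:Y} we have $|\mathcal GS_i|\lesssim h\theta_i^{p+1}$ everywhere. This proves the first bound. It also proves the second one if $u_\xi(0,\eta_i)=0$, because then $\theta_i=h^2$.

Otherwise we use (L3). Let $\eta$ lie to the left of $Y_i$, fix $\xi'$, and put $v=u(\xi',\cdot)/\rho_i$. On $I_i$ we have $|v'|\gtrsim1$ and $\|v\|_{C^{p+1+\gamma}}\le C$. By \eqref{eq:lower} the range of $v$ on $I_i$ contains $[-\theta_i,\theta_i]$. The substitution $s=v(\eta')$ gives
\[
\int\mathcal R\,S_i\,d\eta'=\rho_i^p\int_{-\theta_i}^{\theta_i}(f-f_{\theta_i})(s)\,\psi(s)\,ds,\qquad
\psi=\frac{\mathcal R\,g}{|v'|}\circ v^{-1},
\]
and $\|\psi\|_{C^{p+\gamma}}\lesssim1$. By \eqref{eq:moments} we may subtract from $\psi$ its Taylor polynomial of degree $\lfloor p\rfloor$. The integral is therefore $O(\theta_i^{p+1}\theta_i^{p+\gamma})$. Integration in $\xi'$ completes the proof of \eqref{eq:simple}.

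\textit{Part 2: the double zero.} By \eqref{eq:Y}, $|\mathcal GS_0|\lesssim E$ everywhere. Where $|\eta'-\eta_0|\lesssim\theta_0^{1/2}$, we have $\mathcal Rg=g(\eta_0)+O(\theta_0^{1/2})$, and the remainder in \eqref{eq:taylor} is $O(\theta_0^{1+\gamma/2})$. Here we used $h\le\theta_0^{1/2}$. The function $f-f_{\theta_0}$ is supported in $[-\theta_0,\theta_0]$ and has Lipschitz constant at most $C\theta_0^{p-1}$. Hence, for $\eta=\eta_c$,
\[
\int\mathcal R\,S_0\,d\eta'
=g(\eta_0)\rho_0^p\int_\R(f-f_{\theta_0})(a_1\xi'+a_2\xi'^2+bs^2)\,ds+O\big(\theta_0^{p+1/2+\gamma/2}\big).
\]
By scaling, the main term equals $\kappa\,\theta_0^{p+1/2}\,\Psi\big((a_1\xi'+a_2\xi'^2)/\theta_0\big)$. We integrate in $\xi'$ and use $\theta_0\le Ch$. This gives
\begin{equation}\label{eq:double}
\mathcal GS_0(\xi,\eta_c)=-\kappa E\,\Theta_{\alpha,\beta}(\xi/h)+O(h^{\gamma/2}E).
\end{equation}

\textit{Part 3: the nonlinear correction.} Let $Y=\bigcup_{i\ge1}Y_i$. We have shown that $|\mathcal GS|\lesssim E+h^{p+2}\mathbf 1_Y(\eta)$. The set $Y$ has measure $O(h)$, and on it $|W|\lesssim h^{p-1}$. Elsewhere $W$ is bounded. Thus
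\[
|\mathcal G(W\mathcal GS)|\lesssim hE+h\cdot h\cdot h^{p-1}h^{p+2}\lesssim hE .
\]
The operator $\mathcal GW$ has norm $O(h)$ on bounded functions. So \eqref{eq:duhamel} implies $e=\mathcal GS+O(hE)$. Together with \eqref{eq:simple}, \eqref{eq:double} and $E\ge h^{2p+2}$, this proves the first assertion.

The left half contains only simple zeros. There Parts 1 and 3 give the second assertion.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:emission}]
Subtracting the two formulas in Lemma~\ref{lem:error}, we find
\[
\Theta_{\alpha,\beta}(y)=\frac{(u^+-u^-)(hy,\eta_c)}{\kappa E}+O(h^{\gamma/2}),\qquad|y|\le1 .
\]
By Lemma~\ref{lem:smooth}, for each fixed $M\ge2$ the $M$-th derivative of the first term on the right is $O(h^2/E)=O(h^{-2p})$.

Put $\delta=\gamma/(8p+8)$ and $r=h^\delta$, and fix an integer $M\ge(2p+1)/\delta$. Taylor's theorem gives a polynomial $\Pi$ of degree less than $M$ such that
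\[
\max_{|y|\le r}|\Theta_{\alpha,\beta}-\Pi|\lesssim h^{-2p}r^M+h^{\gamma/2}\lesssim h^{\gamma/2}.
\]
By Lemma~\ref{lem:model} below, the left-hand side is at least $cr^{2p+2}=ch^{\gamma/4}$. Hence $\exp(\frac\gamma4J^{3/2})\le e^{CJ}$, which is false for large $J$.
\end{proof}

\appendix

\section{The model singularity}\label{app:model}

This is the only place where odd integers $p$ have to be excluded.

\begin{lemma}\label{lem:model}
Let $p>1$ not be an odd integer, let $B\ge1$, and let $M>2p+2$ be an integer. There are $c,r_0>0$ such that the function in \eqref{eq:Theta} satisfies
\[
\max_{|y|\le r}|\Theta_{\alpha,\beta}(y)-\Pi(y)|\ge c\,r^{2p+2}
\]
whenever $0<r\le r_0$, $\beta\le0$, $B^{-1}\le|\alpha|+|\beta|\le B$, and $\Pi$ is a polynomial of degree less than $M$.
\end{lemma}

\begin{proof}
\textit{Part 1: the singularity of $\Psi$.} For $a>-1$, the Fourier transform of $y_\pm^a$ is, away from the origin,
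\[
C_a\,e^{\mp\frac{i\pi}2(a+1)\sgn\zeta}\,|\zeta|^{-a-1},\qquad C_a>0;
\]
see \cite[Section 7.1]{Hor}. Hence the transform of $f=y_+^p-y_-^p$ is a nonzero constant times $\cos(\frac{\pi p}2)\sgn(\zeta)|\zeta|^{-p-1}$, and the cosine does not vanish. The transform of $\tilde f$ decreases rapidly at infinity. Now $\Psi=(f-\tilde f)*y_-^{-1/2}$. With $q=p+\frac12$, it follows that for $|\zeta|\ge1$, up to a rapidly decreasing function,
\begin{equation}\label{eq:FT}
\widehat\Psi(\zeta)=C\sgn(\zeta)\,e^{\frac{i\pi}4\sgn\zeta}\,|\zeta|^{-q-1},\qquad C\ne0 .
\end{equation}

Let $\chi(y)=y_-^q$ if $q\notin\N$, and $\chi(y)=y^q\log|y|$ if $q\in\N$. On $\R\setminus\{0\}$ the transforms of $y_+^q$ and $\chi$ form a basis of the positively homogeneous functions of degree $-q-1$. Therefore
\[
\Psi-\Psi_0\in C^\infty(\R),\qquad\Psi_0=c_+y_+^q+c_-\chi,
\]
for suitable constants $c_\pm$. If $c_-$ were zero, a comparison of the values of \eqref{eq:FT} at $\zeta$ and $-\zeta$ would give $-e^{i\pi/2}=e^{-i\pi(q+1)}$. This means that $p$ is odd. So $c_-\ne0$.

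Consequently $\Psi_0(-s^2)$ is a nonzero multiple of $|s|^{2q}$ if $q\notin\N$, and of $s^{2q}\log|s|$ if $q\in\N$. It is not smooth at $0$, and so neither is $\Psi_0$. Hence none of the functions
\[
\Theta^0_{\alpha',\beta'}(y)=\int_0^y\Psi_0(\alpha's+\beta's^2)\,ds,\qquad|\alpha'|+|\beta'|=1,\quad\beta'\le0,
\]
is smooth at $0$. By compactness, their distance in $C([-1,1])$ from the polynomials of degree less than $M$ has a positive lower bound.

\textit{Part 2: scaling.} Put $\nu=|\alpha|r+|\beta|r^2\ge r^2/B$, $\alpha'=\alpha r/\nu$ and $\beta'=\beta r^2/\nu$. We have $\Psi_0(\nu y)=\nu^q\Psi_0(y)$, up to a multiple of the polynomial $y^q$ when $q\in\N$. The smooth part of $\Psi$ is handled by Taylor's theorem. Thus, for $|y|\le1$, the function
\[
\Theta_{\alpha,\beta}(ry)-r\nu^q\,\Theta^0_{\alpha',\beta'}(y)
\]
differs by at most $Cr^M$ from a polynomial of degree less than $M$. Since $r\nu^q\ge cr^{2p+2}$ and $M>2p+2$, the lemma follows.
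\end{proof}

\section{Nonresonant frequencies}\label{app:freq}

We prove Proposition~\ref{prop:freq}, using repeatedly the following covering argument. Suppose that the set $E_n$ is covered by $O(n^a)$ intervals of length $O(n^{-b})$. Then the points lying in infinitely many $E_n$ form a set of Hausdorff dimension at most $(a+1)/b$. It suffices to consider frequencies in a compact subinterval of $(0,\infty)$.

\begin{proof}[Proof of Proposition~\ref{prop:freq}]
\textit{Part 1: condition (N1).} We omit the sign $\pm$. Fix a large integer $N$. The recursion
\[
2is_1=Q,\qquad 2is_{j+1}=-s_j'-\sum_{l=1}^{j-1}s_ls_{j-l}
\]
gives a periodic function $s=i\lambda+\sum_{j=1}^Ns_j\lambda^{-j}$ with $s'+s^2=Q-\lambda^2+O(\lambda^{-N})$. Thus $\exp\int_0^xs$ and its conjugate solve \eqref{eq:hill} up to $O(\lambda^{-N})$ on one period. In the variables $(\phi,\phi'/\lambda)$, their initial values form a uniformly well-conditioned basis. The monodromy matrix has determinant $1$, so in this basis it equals
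\[
\operatorname{diag}(e^{i\vartheta},e^{-i\vartheta})+O(\lambda^{-N}),\qquad
\vartheta(\lambda)=\operatorname{Im}\int_0^\ell s\,dx ,
\]
and $\vartheta'(\lambda)\to\ell$ as $\lambda\to\infty$.

Suppose that $\lambda$ is large and $|\sin\vartheta|\ge\lambda^{-N/3}$. Then $|\Delta(\lambda)|<2$, and the eigenvectors are close to the basis vectors. So all integer powers of the monodromy matrix are bounded, uniformly in such $\lambda$. For $\lambda=k\omega$, the condition on $\vartheta$ fails only on $O(k)$ intervals of frequencies of length $O(k^{-1-N/3})$. Since $N$ is arbitrary, outside a set of dimension zero the bound in (N1) holds for all large $k$.

Next we remove the countably many $\omega$ with $|\Delta(k\omega)|=2$ for some $k$. For each of the finitely many remaining $k$, either $k\omega$ lies in a gap or the bound holds.

Finally, equal rates for $k\ne k'$ imply $\Delta(k\omega)^2=\Delta(k'\omega)^2$. The function $\Delta$ is entire, and $\Delta(iy)\sim e^{\ell y}$ as $y\to+\infty$. So this equation has only countably many solutions.

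\textit{Part 2: condition (N3).} Consider the pairs in (N3) with $|n|+|n'|=N$. The frequencies for which one of the corresponding distances is less than $N^{-\tau}$ are covered by $O(N^2)$ intervals of length $O(N^{-\tau})$. Only countably many frequencies make one of the distances zero. Since $\tau$ is arbitrary, (N3) fails only on a set of dimension zero.

\textit{Part 3: condition (N2).} Fix a gap of $Q^+$ and write $\ell=\ell^+$. In this gap the decaying Floquet solution has a constant number $\nu$ of zeros per period. Its zeros are real analytic functions $z_a(\lambda)+n\ell$, where $1\le a\le\nu$ and $n\in\Z$. Consider
\[
w_{a,b,n}(\lambda)=\lambda\big(z_a(\lambda)-z_b(\lambda)+n\ell\big),\qquad(a,n)\ne(b,0).
\]
On a compact subinterval of the gap, $|w_{a,b,n}'|$ is comparable to $|n|$ for large $|n|$. By the covering argument, for each $\lambda$ outside a set of dimension zero there is $\tau$ such that $\dist(w_{a,b,n}(\lambda),\pi\Z)\ge|n|^{-\tau}$ for all large $|n|$.

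It remains to show that no $w_{a,b,n}$ is identically equal to a multiple of $\pi$. Then, by analyticity, only countably many $\lambda$ make one of the distances zero.

Suppose to the contrary that a zero $z(\lambda)$ and the $j$-th zero to its right have distance $m\pi/\lambda$ throughout the gap, for some $j,m\in\N$. For $x\in\R$ let $\Lambda(x)^2>0$ be the $\nu$-th Dirichlet eigenvalue of $-\partial^2+Q^+$ on $[x,x+\ell]$, with $\Lambda>0$. Extend the eigenfunction as a solution on $\R$, and let $y(x)$ be its $j$-th zero to the right of $x$. By (A3), $Q^+$ is analytic. Dirichlet eigenvalues and zeros of solutions are simple, so $\Lambda$ and $y$ are real analytic on $\R$.

By Sturm's oscillation theorem, $\Lambda=\lambda$ at every point of $Z^+(\lambda)$. In particular $z(\lambda)$ is not constant. The identity
\[
y(x)-x=\frac{m\pi}{\Lambda(x)}
\]
holds on the range of $z$, and hence on all of $\R$. Apply it successively at the $\nu$ points $z(\lambda),\,y(z(\lambda)),\dots$, which all lie in $Z^+(\lambda)$. After $\nu$ steps we have advanced by $j\nu$ zeros, that is, by $j\ell$. Thus $j\ell=\nu m\pi/\lambda$ for every $\lambda$ in the gap, which is impossible.

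Taking the union over all gaps and all harmonics $k$ completes the proof.
\end{proof}

\end{document}
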